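\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathpartir}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\sym}[1]{\mathsf{#1}}
\newcommand{\sS}{\sym{S}}
\newcommand{\sM}{\sym{M}}
\newcommand{\fl}[1]{\langle #1\rangle}
\newcommand{\ty}{\;\mathsf{type}}
\newcommand{\bybox}{\;\mathsf{by}\;\Box}
\newcommand{\of}{{:}}
\newcommand{\To}{\Longrightarrow}
\newcommand{\nf}{\mathrel{\triangleright}}
\newcommand{\nfp}{\mathrel{\triangleright_{\mathrm p}}}
\newcommand{\nfc}{\mathrel{\triangleright_{\mathrm c}}}
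\newcommand{\sime}{\sim_{\mathrm e}}
\newcommand{\simn}{\sim_{\mathrm n}}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\case}[1]{\smallskip\par\noindent\textit{#1}:}

\title[A short soundness proof for equality checking]{A short soundness proof for an extensible equality checking algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{type theory, equality checking, soundness}

\begin{document}

\begin{abstract}
Bauer and Petkovi\'c Komel designed an equality checking algorithm that runs in any standard dependent type theory, with computation and extensionality rules supplied by the user, and proved it sound. We give a shorter proof of their theorem, for the same class of rules. It rests on one invariant: an equation accepted by the algorithm is derivable in every context, and under every substitution, in which it is well typed. We also give a short proof of their syntactic criterion for recognizing the permitted rules.
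\end{abstract}

\maketitle

\section{Introduction}

A proof assistant whose users define their own type theories cannot come with a hand-written equality checker for each of them. For Andromeda~2, Bauer and Petkovi\'c Komel~\cite{BPK} designed a single algorithm that takes the equality rules as parameters. Their main result, Theorems~3.26 and~3.27 of~\cite{BPK}, says that it is sound: on well-typed input, every equation it accepts is derivable.

Soundness is delicate because the algorithm does no type checking. Three of its actions must be justified after the fact:
\begin{enumerate}
\item It goes under binders without examining their types.
\item It rewrites and compares the arguments of a symbol, although the types of later arguments depend on earlier ones.
\item It applies a rule after checking only the equational premises, whose two sides are not yet known to be well typed.
\end{enumerate}
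The algorithm never looks up the type of a variable. This suggests separating what it establishes from the context in which it runs. We call an equation \emph{safe} if each of its substitution instances is derivable whenever it is well typed, and we prove that the algorithm accepts only safe equations. Point~(1) then disappears, since safety does not mention the types of binders. Points~(2) and~(3) take one lemma each.

\subsection*{Contributions}

We prove the \emph{soundness theorem} (Theorem~\ref{thm:main}) for all standard type theories, all computation and extensionality rules in the sense of~\cite{BPK}, and all choices of principal arguments. The original proof is a mutual induction on seven statements, supported by eight auxiliary results. Ours has three short lemmas and an induction with four nontrivial cases. Normalization and comparison share one \emph{congruence lemma} (Lemma~\ref{lem:cong}), and computation and extensionality share one \emph{discharge lemma} (Lemma~\ref{lem:discharge}). The discharge lemma also settles point~(3), which the original argument passes over (Section~\ref{sec:typing}).

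We use no result of~\cite{BPK}. The only results we import are the structural meta-theorems of Haselwarter and Bauer~\cite{HB} listed in Theorem~\ref{thm:meta}, which the original proof imports too.

Separately, we reprove the \emph{syntactic criterion} by which the implementation recognizes its rules (Proposition~\ref{prop:criterion}). One descent through a pattern replaces the calculus of basic instantiations in~\cite[Section~3.1]{BPK}.

\section{Finitary type theories}

We recall the framework of~\cite{HB}, which is also that of~\cite{BPK}.

\subsection{Expressions, judgements and boundaries}

Types and terms are built from variables, applications $\sS(\vec e)$ of symbols to arguments, and applications $\sM(\vec t)$ of metavariables to terms. An \emph{argument} has the form $\{\vec x\}e$, where the variables $\vec x$ are bound and $e$ is a type, a term, or the dummy $\star$ that holds the place of an equation. All expressions are tacitly well scoped and respect arities.

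There are four \emph{judgement theses} $\jj$, and below them four \emph{boundary theses} $\bb$:
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
A\ty & t:A & A\equiv B & s\equiv t:A\\
\Box\ty & \Box:A & A\equiv B\bybox & s\equiv t:A\bybox.
\end{array}
\]
The first two columns are the \emph{object} forms and the others are \emph{equational}. Theses may be abstracted, giving judgements $\JJ=\{\vec x\of\vec A\}\,\jj$ and boundaries $\BB=\{\vec x\of\vec A\}\,\bb$. We write $\BB\fl e$ for the judgement obtained by putting the body of the argument $e$ in place of $\Box$. An equational boundary is filled with the dummy and yields its equation. We say that $e$ \emph{inhabits} $\BB$ when $\BB\fl e$ is derivable. For an object boundary $\BB$, the equation between $e$ and $e'$ at $\BB$ is $\BB\fl{e\equiv e'}$, and its boundary is $\BB\fl{e\equiv e'\bybox}$.

Judgements and boundaries are derived in a context $\Theta;\Gamma$. Here $\Gamma$ is a list of typed variables and $\Theta=[\sM_1\of\BB_1,\dots,\sM_n\of\BB_n]$, where $\BB_i$ has no free variables and mentions only earlier metavariables. Metavariables with equational boundaries serve as hypotheses and do not occur in expressions. A context is \emph{well formed} if each of its boundaries is derivable, and each of its types is derivably a type, over the preceding entries. We omit the parts of a context that are empty or unchanged.

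An \emph{instantiation} $I$ of $\Xi=[\sM_1\of\BB_1,\dots,\sM_n\of\BB_n]$ over $\Theta;\Gamma$ assigns an argument $e_i$ to each $\sM_i$. Its action $I_*$ replaces $\sM_i(\vec t)$ by the body of $e_i$, with $I_*\vec t$ substituted for the bound variables. The \emph{premises} of $I$ are the judgements $(I_*\BB_i)\fl{e_i}$, and $I$ is \emph{derivable} if they all are. It is \emph{judgementally equal} to $J=(\sM_i\mapsto e_i')_i$ if $(I_*\BB_i)\fl{e_i\equiv e_i'}$ is derivable for each object boundary $\BB_i$.

\subsection{Type theories}

A \emph{rule} $\Xi\To\jj$ is a judgement $\Xi;[\,]\vdash\jj$. A theory is a family of \emph{specific} rules. Its derivations are built from the following inferences.
\begin{itemize}
\item \emph{Variable:} infer $a:\Gamma(a)$.
\item \emph{Metavariable:} if $\Theta(\sM)=\{\vec x\of\vec A\}\,\bb$, then from $t_j:A_j[\vec t/\vec x]$ for all $j$, and from the boundary $\bb[\vec t/\vec x]$, infer $\bb[\vec t/\vec x]\fl{\sM(\vec t)}$. For equational $\bb$ the conclusion is the equation.
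\item \emph{Abstraction:} from $\Gamma\vdash A\ty$ and $\Gamma,a\of A\vdash\JJ[a/x]$, with $a$ fresh, infer $\Gamma\vdash\{x\of A\}\JJ$. The same rule applies to boundaries.
\item \emph{Boundary:} infer a boundary thesis when the types displayed in it are types and the terms displayed in it have the stated type.
\item \emph{Equality:} reflexivity, symmetry, transitivity, and conversion of terms and term equations along type equations.
\item \emph{Specific:} for a specific rule $\Xi\To\bb\fl e$, from the premises of $I$ and the boundary $I_*\bb$ infer $I_*(\bb\fl e)$.
\item \emph{Congruence:} for a specific object rule $\Xi\To\bb\fl e$, infer $(I_*\bb)\fl{I_*e\equiv J_*e}$ when $I$ and $J$ are derivable and judgementally equal and, in case $\bb=(\Box:C)$, also $I_*C\equiv J_*C$. Object metavariables have congruence rules of the same form, with two lists of terms in place of $I$ and $J$.
\end{itemize}
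A rule $\Xi\To\bb\fl e$ is \emph{finitary} if $\Xi$ is well formed and $\Xi\vdash\bb$. A theory is \emph{standard} if its specific rules are finitary and its specific object rules are exactly one rule
\[
\Xi_\sS\To\bb_\sS\fl{\sS(\widehat\sM_1,\dots,\widehat\sM_n)}
\]
for each symbol $\sS$. Here $\sM_1,\dots,\sM_n$ are the entries of $\Xi_\sS$, and $\widehat\sM$ is $\{\vec x\}\sM(\vec x)$ for an object metavariable and the dummy otherwise. A list $\vec e$ of arguments for $\sS$ is thus an instantiation $I$ of $\Xi_\sS$, and we call $I_*\bb_\sS$ the \emph{natural boundary} of $\sS(\vec e)$. From now on we work in a standard theory $T$.

\subsection{A review of meta-theorems}

\begin{thm}[{\cite[Section~3]{HB}}]\label{thm:meta}
Derivability is preserved by renaming and weakening, and the following hold.
\begin{enumerate}
\item \emph{Substitution.} From $\{x\of A\}\JJ$ and $t:A$ follows $\JJ[t/x]$, and likewise for boundaries.
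\item \emph{Binder conversion.} From $\{x\of A\}\JJ$, $B\ty$ and $A\equiv B$ follows $\{x\of B\}\JJ$.
\item \emph{Instantiation.} If $I$ is a derivable instantiation of $\Xi$ over $\Theta;\Gamma$ and $\Xi;\Delta\vdash\JJ$, then $\Theta;\Gamma,I_*\Delta\vdash I_*\JJ$, and likewise for boundaries.
\item \emph{Equal instantiation.} Let $\Theta;\Gamma$ and $\Xi;\Delta$ be well formed, and let $I,J$ be derivable, judgementally equal instantiations of $\Xi$ over $\Theta;\Gamma$. If $\Xi;\Delta\vdash\BB\fl e$ with $\BB$ an object boundary, then $\Theta;\Gamma,I_*\Delta\vdash(I_*\BB)\fl{I_*e\equiv J_*e}$.
\item \emph{Presuppositivity.} In a well-formed context, the boundary of a derivable judgement is derivable.
\item \emph{Inversion.} If $\bb\fl{\sS(\vec e)}$ is derivable, then the instantiation $\vec e$ of $\Xi_\sS$ is derivable and $\sS(\vec e)$ inhabits its natural boundary.
\item \emph{Uniqueness of typing.} Any two types of a term are judgementally equal.
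\end{enumerate}
\end{thm}

The abstraction and boundary rules can be read backwards, since no other rule has a conclusion of their form. So in a well-formed context, presuppositivity implies that both sides of a derivable equation $\BB\fl{e\equiv e'}$ inhabit $\BB$. Combining this with uniqueness of typing and conversion, we may \emph{retype}: from $\bb\fl e$ and $\bb'\fl{e\equiv e'}$ follows $\bb\fl{e\equiv e'}$.

\subsection{More meta-theorems}\label{sec:more}

Let $\Gamma^\circ$ be the metavariable context obtained from $\Gamma$ by turning each entry $a\of A$ into a metavariable, again written $a$, with boundary $\Box:A$.

\begin{lem}[Promotion]\label{lem:promote}
If $\Theta;\Gamma$ is well formed, then so is $\Theta,\Gamma^\circ$, and whatever is derivable in $\Theta;\Gamma$ is derivable in $\Theta,\Gamma^\circ;[\,]$.
\end{lem}

\begin{proof}
By induction on the length of $\Gamma$, each type $A$ of $\Gamma$ is a type over the preceding part of $\Theta,\Gamma^\circ$. So the metavariable rule gives $a:A$. Now abstract the variables of $\Gamma$, weaken, and substitute the new metavariables for them.
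\end{proof}

The metavariables of a well-formed $\Theta$ may in turn be regarded as symbols. Let $T_\Theta$ extend $T$ by the rule $[\vec x\of\vec A]^\circ\To\bb\fl{\sM(\vec x)}$ for each entry $\sM:\{\vec x\of\vec A\}\,\bb$ of $\Theta$. The specific and congruence inferences of this rule are precisely the metavariable and congruence inferences for $\sM$. Hence $T_\Theta$ derives in $\Theta';\Gamma$ exactly what $T$ derives in $\Theta,\Theta';\Gamma$. The new rules are finitary by Lemma~\ref{lem:promote}, so $T_\Theta$ is standard.

The next lemma lets us compare two argument lists as if they had the same boundaries.

\begin{lem}[Congruence]\label{lem:cong}
In a well-formed context, let $\bb\fl{\sS(\vec e)}$ be derivable, and let $I$ and $J$ be the instantiations of $\Xi_\sS=[\sM_i\of\BB_i]_i$ given by $\vec e$ and $\vec e\,'$. Suppose that for each object boundary $\BB_i$,
\begin{equation}\label{eq:cong}
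\text{if $I_*\BB_i$ and $J_*\BB_i$ have the same inhabitants, then $(I_*\BB_i)\fl{e_i\equiv e_i'}$ is derivable.}\tag{$*$}
\end{equation}
Then $\bb\fl{\sS(\vec e)\equiv\sS(\vec e\,')}$ is derivable.
\end{lem}

\begin{proof}
By inversion $I$ is derivable. We show, entry by entry, that $J$ is derivable and that $I$ is judgementally equal to it. Assume this for the entries before the $i$-th.

By equal instantiation, each type or term displayed in $I_*\BB_i$ equals its counterpart in $J_*\BB_i$, under the binders of $I_*\BB_i$ that precede it. We can therefore pass from $(I_*\BB_i)\fl e$ to $(J_*\BB_i)\fl e$. First change the thesis, using conversion, symmetry and transitivity. Then change the binder types from the innermost outwards, using binder conversion. Each step is reversible, so the two boundaries have the same inhabitants.

If $\BB_i$ is equational, then $e_i'=e_i$ inhabits $I_*\BB_i$. Otherwise \eqref{eq:cong} gives the required equation, so again $e_i'$ inhabits $I_*\BB_i$. In both cases $e_i'$ inhabits $J_*\BB_i$, which completes the induction.

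Apply the congruence rule for $\sS$, obtaining its premise $I_*C\equiv J_*C$, if any, by equal instantiation. Then retype.
\end{proof}

\section{The equality checking algorithm}

The definitions in Sections~\ref{sec:rules} and~\ref{sec:algo} are those of~\cite{BPK}.

\subsection{Computation and extensionality rules}\label{sec:rules}

For an instantiation $I$ of $\Xi=[\sM_i\of\BB_i]_i$ over $\Theta;[\,]$, let $Z_I$ be the list of hypotheses $\sM_i\of I_*\BB_i$ for the equational $\BB_i$. We take the names in $\Xi$ and $\Theta$ to be disjoint.

\begin{defi}
A derivable rule $\Xi\To\jj$ is \emph{object-invertible} if, for every well-formed $\Theta$ and every instantiation $I$ over $\Theta;[\,]$ with $\Theta\vdash I_*\jj$, the instantiation $I$ is derivable over $\Theta,Z_I;[\,]$. A rule $\Xi\To\jj$ is \emph{deterministic} if $I_*\jj$ determines $I$.
\end{defi}

In~\cite{BPK} the context $\Theta,Z_I$ is called the equational residue, and $I$, regarded over it, the residual instantiation.

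\begin{defi}
A \emph{computation rule} is a derivable finitary rule $\Xi\To\bb'\fl{p\equiv v}$ such that $p$ is a type or a term of the form $\sS(\vec q)$, and $\Xi\To\bb_p\fl p$ is deterministic and object-invertible. Here $\bb_p$ is $\Box\ty$ if $p$ is a type, and the natural boundary of $p$ if it is a term.

An \emph{extensionality rule} is a derivable finitary rule
\[
\Xi,\ \sym s\of(\Box:P),\ \sym t\of(\Box:P),\ \Phi\To\sym s\equiv\sym t:P
\]
such that all entries of $\Phi$ are equational and $\Xi\To P\ty$ is deterministic and object-invertible.
\end{defi}

\subsection{Normalization and comparison}\label{sec:algo}

Fix a family $\mathcal C$ of computation rules, a family $\mathcal E$ of extensionality rules, and for each symbol $\sS$ a set $\wp(\sS)$ of \emph{principal} argument positions. The algorithm consists of six relations $\Theta;\Gamma\vdash\BB\fl{e\mathrel R e'}$ at object boundaries, defined inductively in Figure~\ref{fig:algo}. The \emph{normalization} relations are $\nf$ (normalize), $\nfp$ (normalize the principal arguments) and $\nfc$ (apply a computation rule). The \emph{comparison} relations are $\sim$ (general), $\sime$ (type-directed) and $\simn$ (on normal forms). The metavariables of $\Theta$ are treated as symbols, with the rules they have in $T_\Theta$.

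We say that $I$ \emph{passes} $\Xi$ if $I_*(\BB\fl{e\sim e'})$ holds for every equational boundary $\BB\fl{e\equiv e'\bybox}$ in $\Xi$. In the figure we skip dummy arguments and allow $\simn$ under abstractions. Both conventions can only enlarge the relations of~\cite{BPK}.

\begin{figure}[ht]
\small
\begin{mathpar}
\inferrule*[lab=Var]{R\in\{\nf,\simn\}}{a\mathrel R a:A}

\inferrule*[lab=Abstr]{R\in\{\nf,\sim,\simn\}\\ a\text{ fresh}\\ \Gamma,a\of A\vdash(\BB\fl{e\mathrel R e'})[a/x]}{\Gamma\vdash\{x\of A\}\,\BB\fl{e\mathrel R e'}}
\\
\inferrule*[lab=Step]{\bb\fl{\sS(\vec e)\nfp\sS(\vec e\,')}\\\\ \bb\fl{\sS(\vec e\,')\nfc e''}\\ \bb\fl{e''\nf e'''}}{\bb\fl{\sS(\vec e)\nf e'''}}

\inferrule*[lab=Stop]{\bb\fl{\sS(\vec e)\nfp\sS(\vec e\,')}\\\\ \text{no rule of $\mathcal C$ matches $\sS(\vec e\,')$}}{\bb\fl{\sS(\vec e)\nf\sS(\vec e\,')}}
\\
\inferrule*[lab=Ty]{A\nf A'\\ B\nf B'\\\\ A'\simn B'}{A\sim B}

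\inferrule*[lab=Tm]{A\nf A'\\\\ u\sime v:A'}{u\sim v:A}

\inferrule*[lab=NoExt]{u\nf u':A\\ v\nf v':A\\\\ u'\simn v':A\\\\ \text{no rule of $\mathcal E$ matches $A$}}{u\sime v:A}
\\
\inferrule*[lab=Args]{(I_*\BB_i)\fl{e_i\nf e_i'}\ \text{ for } i\in\wp(\sS)\\\\ e_i=e_i'\ \text{ for } i\notin\wp(\sS)}{\bb\fl{\sS(\vec e)\nfp\sS(\vec e\,')}}

\inferrule*[lab=Cong]{(I_*\BB_i)\fl{e_i\simn e_i'}\ \text{ for } i\in\wp(\sS)\\\\ (I_*\BB_i)\fl{e_i\sim e_i'}\ \text{ for } i\notin\wp(\sS)}{\bb\fl{\sS(\vec e)\simn\sS(\vec e\,')}}
\\
\inferrule*[lab=Comp]{(\Xi\To\bb'\fl{p\equiv v})\in\mathcal C\\\\ I\text{ passes }\Xi}{\bb\fl{I_*p\nfc I_*v}}

\inferrule*[lab=Ext]{(\Xi,\sym s,\sym t,\Phi\To\sym s\equiv\sym t:P)\in\mathcal E\\\\ K\text{ passes }(\Xi,\sym s,\sym t,\Phi)}{K_*\sym s\sime K_*\sym t:K_*P}
\end{mathpar}
\caption{The algorithm. In \textsc{Args} and \textsc{Cong}, $I$ is the instantiation of $\Xi_\sS=[\sM_i\of\BB_i]_i$ given by $\vec e$. In \textsc{Comp} and \textsc{Ext}, $I$ and $K$ instantiate the premises of the displayed rule.}
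\label{fig:algo}
\end{figure}

\subsection{Safe equations}

In this subsection the ambient metavariable context is empty.

\begin{defi}\label{def:safe}
Let $\BB=\{\vec x\of\vec A\}\,\bb$ be an object boundary, and $\{\vec x\}e$ and $\{\vec x\}e'$ arguments, over an arbitrary $\Gamma$. Let $\Delta$ range over well-formed contexts, and $\sigma$ over all substitutions of term expressions over $\Delta$ for the variables of $\Gamma$ and $\vec x$. Define
\begin{align*}
\BB\fl{\{\vec x\}e\red\{\vec x\}e'}&:\quad\text{for all $\Delta,\sigma$, if $\Delta\vdash\bb\fl e\sigma$ then $\Delta\vdash\bb\fl{e\equiv e'}\sigma$;}\\
\BB\fl{\{\vec x\}e\approx\{\vec x\}e'}&:\quad\text{for all $\Delta,\sigma$, if $\Delta\vdash\bb\fl e\sigma$ and $\Delta\vdash\bb\fl{e'}\sigma$ then $\Delta\vdash\bb\fl{e\equiv e'}\sigma$.}
\end{align*}
In the second case we call the equation \emph{safe}.
\end{defi}

No typing condition is imposed on $\sigma$, so the types in $\Gamma$ and $\vec A$ play no role. We need two properties.
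\begin{itemize}
\item[(S1)] Both relations are reflexive and are preserved by arbitrary substitutions.
\item[(S2)] Let $\Gamma$ be well formed and $\Gamma\vdash\BB\fl e$. If $\BB\fl{e\red e'}$, or if $\BB\fl{e\approx e'}$ and $\Gamma\vdash\BB\fl{e'}$, then $\Gamma\vdash\BB\fl{e\equiv e'}$.
\end{itemize}
The first holds by the reflexivity rule and because substitutions compose. For the second, open the binders with fresh variables, apply the definition in the extended context, and abstract again.

Safety is what it takes to remove an equational hypothesis. The reason is that the metavariable rule lets us use a hypothesis only at an instance whose boundary has already been derived.

\begin{lem}[Discharge]\label{lem:discharge}
Let $\Xi\To\jj$ be object-invertible, and let $I$ instantiate $\Xi$ over a well-formed $\Gamma$, with $\Gamma\vdash I_*\jj$. If the equational premises of $I$ are safe, then $I$ is derivable.
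\end{lem}

\begin{proof}
By promotion and object-invertibility, the premises of $I$ are derivable in $\Gamma^\circ,Z_I;[\,]$. It therefore suffices to prove the following, with the variables of $\Delta$ chosen apart from those of $\Gamma$: if $\Gamma,\Delta$ is well formed, then every judgement or boundary derivable in $\Gamma^\circ,Z_I;\Delta$ is derivable in $\Gamma,\Delta$.

We use induction on the derivation. Only the abstraction rules extend $\Delta$, and their first premise keeps $\Gamma,\Delta$ well formed. Every inference carries over unchanged, except for those that concern a metavariable. For a metavariable of $\Gamma^\circ$, use the variable rule and reflexivity instead. For a hypothesis in $Z_I$, the conclusion is a substitution instance of a safe equation, and the boundary of that instance is a premise. By induction this boundary is derivable in $\Gamma,\Delta$. So both sides are well typed there, and safety gives the conclusion.
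\end{proof}

\subsection{Soundness of equality checking}

Parts (1) and (2) below are Theorems~3.26 and~3.27 of~\cite{BPK}. Well-formedness of the context is tacit there, and Example~\ref{exa:wf} shows that it is necessary.

\begin{thm}[Soundness]\label{thm:main}
Let $T$ be a standard type theory, with any $\mathcal C$, $\mathcal E$ and $\wp$ as above. Let $\Theta;\Gamma$ be well formed and $\BB$ an object boundary. Suppose that $\Theta;\Gamma\vdash\BB\fl e$ and $\Theta;\Gamma\vdash\BB\fl{e\mathrel R e'}$.
\begin{enumerate}
\item If $R$ is $\nf$, $\nfp$ or $\nfc$, then $\Theta;\Gamma\vdash\BB\fl{e\equiv e'}$ and $\Theta;\Gamma\vdash\BB\fl{e'}$.
\item If $R$ is $\sim$, $\sime$ or $\simn$, and $\Theta;\Gamma\vdash\BB\fl{e'}$, then $\Theta;\Gamma\vdash\BB\fl{e\equiv e'}$.
\end{enumerate}
\end{thm}

\begin{proof}
We may take $\Theta$ to be empty by passing to $T_\Theta$. The algorithm is unchanged, and the rules in $\mathcal C$ and $\mathcal E$ keep their defining properties, because $\Theta'$ is well formed in $T_\Theta$ exactly when $\Theta,\Theta'$ is well formed in $T$.

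Read the three normalization relations as $\red$ and the three comparison relations as $\approx$. We show that every clause of Figure~\ref{fig:algo} is valid under this reading. By induction, so is every judgement the algorithm produces, and the theorem follows from (S2) and presuppositivity.

Clause \textsc{Var} holds by reflexivity, and the premise and conclusion of \textsc{Abstr} mean the same thing. In the other clauses, discard the conditions that no rule matches. Since rules have no free variables, a substitution now turns an instance of a clause into another instance of it, whose premises are still valid by (S1). So we need only treat the identity substitution. That is, we assume that $\Gamma$ is well formed and that the left side of the conclusion inhabits its boundary, as does the right side in a comparison. We must derive the equation in $\Gamma$, and we may use the premises through (S2).

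\case{Cases \textsc{Step}, \textsc{Stop}, \textsc{Ty}, \textsc{Tm}, \textsc{NoExt}}
Take the premises in order. Each gives an equation, and hence the typing of its right side, which is what the later premises need. Combine the equations by symmetry and transitivity. In \textsc{Tm}, start from the presupposition $A\ty$, convert $u$ and $v$ to $A'$, and convert the resulting equation back.

\case{Cases \textsc{Args}, \textsc{Cong}}
We verify condition~\eqref{eq:cong} of Lemma~\ref{lem:cong}. By inversion $e_i$ inhabits $I_*\BB_i$. In \textsc{Args} every object argument satisfies $e_i\red e_i'$, so (S2) gives the equation outright. In \textsc{Cong} we have $e_i\approx e_i'$, and by inversion $e_i'$ inhabits $J_*\BB_i$. If the two boundaries have the same inhabitants, then $e_i'$ inhabits $I_*\BB_i$ and (S2) applies.

\case{Case \textsc{Comp}}
We have $\Gamma\vdash I_*(\bb_p\fl p)$. For a type this is our assumption. For a term it follows by inversion, since $I_*\bb_p$ is the natural boundary of $I_*p$. By Lemma~\ref{lem:discharge}, $I$ is derivable. Instantiate the computation rule with $I$ and retype.

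\case{Case \textsc{Ext}}
By presuppositivity $K_*P$ is a type, so $K$ is derivable on $\Xi$ by Lemma~\ref{lem:discharge}. It is derivable at $\sym s$ and $\sym t$ by assumption. Each premise in $\Phi$, in turn, has a derivable boundary, by instantiation with the preceding part of $K$. Being safe, it is derivable by (S2). Instantiate the extensionality rule with $K$.
\end{proof}

\section{Discussion}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Recognizing rules}

The implementation recognizes object-invertible rules syntactically. A \emph{pattern} is either $\{\vec x\}\sM(\vec x)$, or $\sS(\vec q)$ with every object argument a pattern. (Patterns in~\cite{BPK} are also linear, which we do not need.) The object judgements that are \emph{natural for variables} over $\Xi;\Gamma$ are generated as follows:
\begin{itemize}
\item $a:\Gamma(a)$ is natural;
\item $\{x\of A\}\JJ$ is natural if $\JJ[a/x]$ is natural over $\Gamma,a\of A$;
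\item when $\Xi(\sM)=\{\vec x\of\vec A\}\,\bb$, the judgement $\bb[\vec t/\vec x]\fl{\sM(\vec t)}$ is natural if every $t_j:A_j[\vec t/\vec x]$ is;
\item $\bb\fl{\sS(\vec e)}$ is natural, for any $\bb$, if the object premises of the instantiation $\vec e$ of $\Xi_\sS$ are.
\end{itemize}
The following is Proposition~3.6 and Corollary~3.17 of~\cite{BPK}.

\begin{prop}\label{prop:criterion}
Let $\Xi\To\bb\fl p$ be a derivable finitary rule that is natural for variables. If $p$ is a pattern containing every object metavariable of $\Xi$, then the rule is deterministic and object-invertible.
\end{prop}

\begin{proof}
The rule is deterministic because $I(\sM)$ is the argument of $I_*p$ at the position of $\{\vec x\}\sM(\vec x)$ in $p$.

Suppose $\Theta\vdash I_*(\bb\fl p)$. Descend through $p$, keeping for the current subpattern $q$ a boundary $\BB$ such that $\BB\fl q$ is natural and $I_*(\BB\fl q)$ is derivable. At $q=\sS(\vec q)$ both properties pass to the object premises of the instantiation $\vec q$, the first by definition and the second by inversion. At $q=\{\vec x\}\sM(\vec x)$, naturality forces the binder types and the thesis of $\BB$ to be those of $\Xi(\sM)$. So $I_*(\BB\fl q)$ is the premise of $I$ for $\sM$. Thus all object premises of $I$ are derivable over $\Theta$.

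Over $\Theta,Z_I$ the equational premises now follow in order. Each has a derivable boundary, by instantiation with the preceding part of $I$. It then follows from its own hypothesis by the variable, metavariable and abstraction rules.
\end{proof}

\subsection{The typing hypotheses}\label{sec:typing}

For \textsc{Comp} and \textsc{Ext}, the proof in~\cite{BPK} applies its induction hypothesis to the equational premises without checking that their sides are well typed. Derivability of the instantiation would give this, but it is deduced from those same equations. Treating the premises from left to right does not suffice for general object-invertible rules.

\begin{exa}
Take types $\sym A$ and $\sym B$, a type family $\sym G$ over $\sym A$, a type family $\sym F$ over $\sym B$, and the rule
\[
\sym m:\sym A,\quad \sym G(\sym m)\equiv\sym A,\quad \sym A\equiv\sym B\ \To\ \sym F(\sym m)\equiv\sym A.
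\]
This is a computation rule: if $\sym F(u)$ is a type then $u:\sym B$, and the last hypothesis gives $u:\sym A$. The typing of the first equation thus depends on the second.
\end{exa}

Object-invertibility also allows a hypothesis to be used under binders and at particular instances. This is why Definition~\ref{def:safe} quantifies over contexts and substitutions. With that invariant, Lemma~\ref{lem:discharge} can follow the order in which the hypotheses are used.

Finally, soundness fails in ill-formed contexts.

\begin{exa}\label{exa:wf}
Take types $\sym N$ and $\sym U$, a type family $\sym F$ over $\sym N$, the computation rule $\sym n:\sym N\To\sym F(\sym n)\equiv\sym U$, and the extensionality rule that equates any two terms of $\sym U$. In the ill-formed context $[c\of\sym U,\ a\of\sym F(c),\ a'\of\sym F(c)]$ both $a$ and $a'$ have type $\sym F(c)$, and the algorithm accepts $a\sim a':\sym F(c)$. To see that the equation is not derivable, interpret $\sym N$ as $\{0\}$, $\sym U$ as $\{1\}$, and $\sym F(n)$ as $\{1\}$ if $n=0$ and as $\{0,1\}$ otherwise. Every inference preserves truth under all valuations that satisfy the context, and $c=1$, $a=0$, $a'=1$ is such a valuation.
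\end{exa}

\section{Related work}

The algorithm, the notion of object-invertibility and the statements proved here are due to Bauer and Petkovi\'c Komel~\cite{BPK}; see also the thesis~\cite{PK}. We know of no proof of the theorem other than theirs. We keep their induction on the run of the algorithm. Promotion is their device (Proposition~2.10), and the exchange of boundaries in Lemma~\ref{lem:cong} condenses their Lemma~2.27 and Proposition~2.28. Regarding metavariables as symbols goes back to Bauer, Haselwarter and Lumsdaine~\cite{BHL}. What we add is the invariant of Definition~\ref{def:safe}, the discharge lemma, the common treatment of the two congruence clauses, and the direct proof of Proposition~\ref{prop:criterion}.

Type-directed equality checking has been studied for particular theories by Harper and Pfenning~\cite{HP} and by Stone and Harper~\cite{SH}, among others. Adjedj et al.~\cite{ALMPP} and Lennon-Bertrand~\cite{LB} verify checkers for Martin-L\"of type theory by attaching pre- and postconditions to the algorithmic judgements. Our two relations are conditions of that kind, closed under untyped substitution. Lennon-Bertrand obtains soundness from injectivity of type constructors. In the present setting that role is played by the equational premises, which the algorithm checks explicitly.

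Quantifying over all contexts and substitutions is familiar from Kripke logical relations. In particular, $\red$ is a typed-equality version of Blanqui's condition that a rewrite rule preserve the type of every typable instance of its left side~\cite{B05,B20}. Recovering the typing of a substitution from that of an instantiated pattern, as in Proposition~\ref{prop:criterion}, also occurs in Blanqui's work and in Felicissimo's generic account of bidirectional typing~\cite{F}.

\end{document}
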